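\documentclass[a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\reals{\mathbf{R}}
\def\E{\mathbb{E}\,}
\def\T{\mathcal{T}}
\def\M{\mathcal{M}}

\title[Uniqueness of non-atomic Gaussian chaos]{A short proof of the uniqueness of non-atomic Gaussian multiplicative chaos}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the uniqueness theorem of Junnila and Saksman for non-atomic Gaussian multiplicative chaos, which includes the critical case. The theorem is read off from one explicit inequality for Laplace functionals, and the inequality follows by applying the Gaussian interpolation formula to two functions. The argument works on every compact metric space.
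\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

Gaussian multiplicative chaos goes back to Kahane \cite{Ka}, who showed how to exponentiate a Gaussian field that is too rough to have pointwise values. One approximates the field by continuous centered Gaussian fields $X_n$ on a metric space $\T$ and looks for a limit of the random measures
\begin{equation}\label{eq:chaos}
  d\mu_n(x) := e^{X_n(x) - \frac12 \E[X_n(x)^2]} \, d\rho_n(x).
\end{equation}
For subcritical log-correlated fields the deterministic measure $\rho_n$ is just the Lebesgue measure. At the critical point it must be multiplied by a diverging factor \cite{DRSV}, and the limit has infinite expected mass. Surveys of the two regimes can be found in \cite{RhV,Po}.

A given field has many natural approximations, and one wants to know that they lead to the same chaos. After the first results in \cite{Ka}, Robert and Vargas \cite{RoV} proved this for convolution approximations away from the critical point. General subcritical results are due to Shamov \cite{Sh} and Berestycki \cite{Be}. Junnila and Saksman \cite[Theorem 1.1]{JS} found a criterion that allows an arbitrary normalization and asks of the limit only that it has no atoms. Lacoin \cite{La} has since treated mollified critical log-correlated fields in $\reals^d$ directly. The general criterion remains in use (see e.g.\ \cite{CCFG,CFG}), and we know of no proof of it other than that of its authors.

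The purpose of this note is to give a simpler proof. The setting is as follows. Let $(\T,d)$ be a compact metric space, let $\rho_n$ be finite Borel measures on $\T$, and let $X_n$ and $\widetilde X_n$ be continuous centered Gaussian fields on $\T$ with covariances $C_n$ and $\widetilde C_n$. Define $\mu_n$ by \eqref{eq:chaos}, and define $\widetilde\mu_n$ by the same formula with $\widetilde X_n$ in place of $X_n$.

\begin{theorem}[Junnila--Saksman]\label{thm:uniqueness}
Suppose that for some constant $K<\infty$
\begin{equation}\label{eq:bounded}
  |C_n(x,y) - \widetilde C_n(x,y)| \le K \quad\text{for all } x,y\in\T \text{ and } n\ge1,
\end{equation}
and that
\begin{equation}\label{eq:offdiagonal}
  \lim_{n\to\infty}\ \sup_{d(x,y)>\delta} |C_n(x,y) - \widetilde C_n(x,y)| = 0 \quad\text{for each } \delta>0.
\end{equation}
If $\widetilde\mu_n\to\widetilde\mu$ in distribution and $\widetilde\mu$ almost surely has no atoms, then $\mu_n\to\widetilde\mu$ in distribution as well.
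\end{theorem}

\begin{remark}
In \cite{JS} the space is also assumed to be doubling, and each field is assumed to have a H\"older continuous canonical pseudometric $(\E|X(x)-X(y)|^2)^{1/2}$. The covering numbers of $\T$ in this pseudometric then grow at most polynomially, so Dudley's entropy criterion \cite[Theorem 1.3.5]{AT} provides the continuous versions with which \eqref{eq:chaos} is defined. Thus Theorem~\ref{thm:uniqueness} contains the original statement.
\end{remark}

The proof in \cite{JS} first transfers tightness from $\widetilde\mu_n$ to $\mu_n$ with the help of a specially built concave function. It then shows that subsequential limits of $\mu_n$ have no atoms, using Kahane's convexity inequality on $\T\times\T$ and a covering argument. Finally it identifies the limits by adding an auxiliary field with short range correlations and removing it again. We replace all these steps by a single inequality, Proposition~\ref{prop:comparison}. It bounds the difference of the Laplace functionals of $\mu_n$ and $\widetilde\mu_n$ by the expectation of a bounded continuous function of $\widetilde\mu_n$ \emph{alone}, so nothing needs to be known about $\mu_n$ in advance.

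The tools behind the inequality are classical. The interpolation formula is the one from which Kahane \cite{Ka} derived his convexity inequality. Its form for functions of several variables is recorded by Huang \cite[Section 3]{Hu}, who applies it to quotients of chaos masses. The earlier argument closest to ours is that of Robert and Vargas \cite[Section 4]{RoV}. They also interpolate between the two fields and split the derivative into parts near and far from the diagonal. They control the former by estimates for maxima of log-correlated fields, and this excludes the critical point. We control it by interpolating once more and using Gronwall's lemma. This device is borrowed from Talagrand's treatment of the cavity method for spin glasses \cite[Section 1.6]{Ta}, where it compares Gibbs averages of non-negative functions along an interpolation. What we add is the observation that, applied to the quotient \eqref{eq:Q} below, it yields all of Theorem~\ref{thm:uniqueness}.

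Section~\ref{sec:notation} fixes the notation and recalls the interpolation formula with its proof. Theorem~\ref{thm:uniqueness} is proved in Section~\ref{sec:proof}. Section~\ref{sec:probability} is a supplement, in which the same inequality gives a criterion for convergence in probability. For the applications of Theorem~\ref{thm:uniqueness} to concrete approximations on the circle, which we do not revisit, see \cite{JS}.

\section{Notation and standard facts}\label{sec:notation}

\noindent We write $\M^+$ for the space of finite positive Borel measures on $\T$ with the weak$^*$-topology. Random measures are random elements of $\M^+$. For $\lambda\in\M^+$ we set $\lambda(f):=\int f\,d\lambda$, and $f\lambda$ is the measure with density $f$ with respect to $\lambda$. We use the usual Laplace criterion \cite[Theorem 4.11]{Kal}: random measures $\nu_n$ converge in distribution to a random measure $\nu$ if and only if
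\begin{equation}\label{eq:laplace}
  \E e^{-\nu_n(f)}\to\E e^{-\nu(f)}\quad\text{for all non-negative } f\in C(\T).
\end{equation}
A field is called continuous if its realizations are almost surely continuous. A continuous Gaussian field has a continuous covariance, because almost sure convergence of jointly Gaussian variables implies convergence in $L^2$.

For $g\in C(\T\times\T)$ and $\lambda\in\M^+$ define
\begin{equation}\label{eq:Q}
  Q(g,\lambda):=\frac{1}{(1+\lambda(\T))^2}\iint g(x,y)\,d\lambda(x)\,d\lambda(y).
\end{equation}
This is linear and increasing in $g$, and $|Q(g,\lambda)|\le\|g\|_\infty$. It is also continuous in $\lambda$. Indeed, this is clear when $g(x,y)=g_1(x)g_2(y)$, and such products span a dense subspace of $C(\T\times\T)$.

It remains to recall Kahane's interpolation formula.

\begin{lemma}\label{lemma:interpolation}
Let $X$ and $\widetilde X$ be independent centered Gaussian vectors in $\reals^m$, and let $D_{ij}:=\E[X_iX_j]-\E[\widetilde X_i\widetilde X_j]$. Given $r_1,\dots,r_m\ge0$, set for $0\le t\le1$
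\[
  Z(t):=\sqrt t\,X+\sqrt{1-t}\,\widetilde X,\qquad W_i(t):=r_i\,e^{Z_i(t)-\frac12\E[Z_i(t)^2]}.
\]
Assume that $F\in C^2([0,\infty)^m)$ is bounded together with its first and second derivatives. Then $t\mapsto\E F(W(t))$ is continuous on $[0,1]$, and on $(0,1)$
\[
  \frac{d}{dt}\,\E F(W)=\frac12\sum_{i,j}D_{ij}\,\E\big[W_iW_j\,\partial_{ij}F(W)\big].
\]
\end{lemma}

\begin{proof}
Gaussian vectors have all exponential moments, so dominated convergence gives the continuity and lets us differentiate under the expectation:
\[
  \frac{d}{dt}\,\E F(W)=\sum_i\E\big[(Z_i'-\tfrac12D_{ii})\,W_i\,\partial_iF(W)\big].
\]
We have $\E[Z_i'Z_j]=\frac12D_{ij}$. Hence the Gaussian integration by parts formula $\E[Z_i'H(Z)]=\sum_j\E[Z_i'Z_j]\,\E[\partial_jH(Z)]$ yields
\[
  \E\big[Z_i'\,W_i\,\partial_iF(W)\big]=\frac12D_{ii}\,\E\big[W_i\,\partial_iF(W)\big]+\frac12\sum_jD_{ij}\,\E\big[W_iW_j\,\partial_{ij}F(W)\big].
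\]
When this is inserted above, the first order terms cancel.
\end{proof}

\section{A comparison inequality: Proof of Theorem~\ref{thm:uniqueness}}\label{sec:proof}

\noindent The plan is the following. Along the interpolation between two fields, the derivative of the Laplace functional is at most the expectation of a quotient of the form \eqref{eq:Q}. The derivative of this expectation is in turn at most a constant times the expectation itself. It is therefore enough to know its size at the starting point of the interpolation.

\begin{proposition}\label{prop:comparison}
Let $X$ and $\widetilde X$ be continuous centered Gaussian fields on $\T$, and suppose that the difference $D:=C-\widetilde C$ of their covariances satisfies $|D|\le K$. Let $\mu$ and $\widetilde\mu$ be the corresponding measures \eqref{eq:chaos}, built from the same $\rho\in\M^+$. Then for every non-negative $f\in C(\T)$
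\begin{equation}\label{eq:comparison}
  \big|\E e^{-\mu(f)}-\E e^{-\widetilde\mu(f)}\big|\le e^{8K}\,\E Q(|D|,f\widetilde\mu).
\end{equation}
\end{proposition}

\begin{proof}
Each expectation involves only one of the fields, so we may take them to be independent. Replacing $\rho$ by $f\rho$ reduces the claim to $f=1$. Since the fields are continuous, both sides of \eqref{eq:comparison} depend continuously on $\rho\in\M^+$ by bounded convergence. We may thus assume that $\rho=\sum_{i=1}^mr_i\delta_{x_i}$.

Let $W(t)$ be as in Lemma~\ref{lemma:interpolation} for the vectors $(X(x_i))_i$ and $(\widetilde X(x_i))_i$. Then $W(0)$ and $W(1)$ list the point masses of $\widetilde\mu$ and $\mu$, respectively. For $w\in[0,\infty)^m$ write
\[
  s(w):=\sum_iw_i,\qquad P(w):=\sum_{i,j}|D_{ij}|\,w_iw_j,\qquad q:=\frac{P}{(1+s)^2},
\]
and put $u(t):=\E q(W(t))$, so that $u(0)=\E Q(|D|,\widetilde\mu)$. The functions $e^{-s}$ and $q$ are bounded together with their first and second derivatives, and we apply the lemma to each of them.

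First take $F=e^{-s}$. As $\partial_{ij}F=e^{-s}$ and $(1+s)^2\le2e^s$, we get
\begin{equation}\label{eq:first}
  \Big|\frac{d}{dt}\,\E e^{-s(W)}\Big|\le\frac12\,\E\big[P(W)\,e^{-s(W)}\big]\le u(t).
\end{equation}

Next take $F=q$, for which
\[
  \partial_{ij}q=\frac{\partial_{ij}P}{(1+s)^2}-\frac{2(\partial_iP+\partial_jP)}{(1+s)^3}+\frac{6P}{(1+s)^4}.
\]
Since $P$ is a quadratic form with non-negative coefficients, $P$ and its derivatives are non-negative on $[0,\infty)^m$, and $\sum_iw_i\,\partial_iP=\sum_{i,j}w_iw_j\,\partial_{ij}P=2P$. Consequently
\begin{equation}\label{eq:selfbound}
  \sum_{i,j}w_iw_j\,|\partial_{ij}q|\le\frac{2P}{(1+s)^2}+\frac{8sP}{(1+s)^3}+\frac{6s^2P}{(1+s)^4}\le16\,q.
\end{equation}
The lemma and the bound $|D_{ij}|\le K$ now give $u'\le8Ku$. Hence $u(t)\le e^{8K}u(0)$ on $[0,1]$, and integrating \eqref{eq:first} over $t$ proves \eqref{eq:comparison}.
\end{proof}

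\begin{proof}[Proof of Theorem~\ref{thm:uniqueness}]
Fix a non-negative $f\in C(\T)$. For $0<\delta<1$ consider the continuous function
\begin{equation}\label{eq:g}
  g_\delta(x,y):=\delta+K\max\big(0,\,2-d(x,y)/\delta\big).
\end{equation}
By \eqref{eq:bounded} and \eqref{eq:offdiagonal} we have $|C_n-\widetilde C_n|\le g_\delta$ for all large $n$. The map $\lambda\mapsto Q(g_\delta,f\lambda)$ is bounded and continuous on $\M^+$, so Proposition~\ref{prop:comparison} gives
\[
  \limsup_{n\to\infty}\big|\E e^{-\mu_n(f)}-\E e^{-\widetilde\mu_n(f)}\big|
  \le e^{8K}\lim_{n\to\infty}\E Q(g_\delta,f\widetilde\mu_n)
  = e^{8K}\,\E Q(g_\delta,f\widetilde\mu).
\]
The functions $g_\delta$ are bounded by $1+2K$ and tend to zero off the diagonal as $\delta\to0$. The diagonal has $\widetilde\mu\otimes\widetilde\mu$-measure $\int\widetilde\mu(\{x\})\,d\widetilde\mu(x)=0$ almost surely. By dominated convergence the right hand side therefore tends to zero with $\delta$. Since $\E e^{-\widetilde\mu_n(f)}\to\E e^{-\widetilde\mu(f)}$, we conclude that $\E e^{-\mu_n(f)}\to\E e^{-\widetilde\mu(f)}$, which is the criterion \eqref{eq:laplace}.
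\end{proof}

\begin{remark}
The key step is to give up the exponential weight in \eqref{eq:first}. Differentiating $Pe^{-s}$ would produce extra factors of the total mass $s$, on which we have no moment bounds. With the weight $(1+s)^{-2}$ each such factor comes divided by $1+s$, and the estimate \eqref{eq:selfbound} closes. This is why the size of $\rho$ does not affect the constant in \eqref{eq:comparison}, and why critical chaos needs no separate treatment.
\end{remark}

\section{A consequence for convergence in probability}\label{sec:probability}

\noindent In \cite[Theorem 4.4]{JS} the convergence is improved to convergence in probability when one approximation has independent increments and the other is a linear regularization. Proposition~\ref{prop:comparison} leads to a different sufficient condition. Like the $L^2$-argument of \cite{Be}, it uses the mixed covariances of the two approximations. The proof obtains a joint law by enlarging the space; a related enlargement appears in \cite[Section 3.2.2]{CFG}.

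\begin{corollary}
In the situation of Theorem~\ref{thm:uniqueness}, suppose further that $X_n$ and $\widetilde X_n$ are jointly Gaussian for each $n$, and that \eqref{eq:bounded} and \eqref{eq:offdiagonal} also hold with $\E[X_n(x)\widetilde X_n(y)]$ in place of $C_n(x,y)$. Then $\mu_n(f)-\widetilde\mu_n(f)\to0$ in probability for every $f\in C(\T)$. In particular, if $\widetilde\mu_n(f)$ converges in probability, then $\mu_n(f)$ converges in probability to the same limit.
\end{corollary}

\begin{proof}
By linearity we may assume that $f\ge0$. Take the disjoint union of two copies of $\T$, each carrying the measure $\rho_n$. On it we compare the field that equals $X_n$ on the first copy and $\widetilde X_n$ on the second with the field that equals $\widetilde X_n$ on both. For large $n$ their covariances at $x$ and $y$ differ by at most $\min(K,g_\delta(x,y))$, whichever copies the two points lie in. Here $g_\delta$ is given by \eqref{eq:g}. Let $a,b\ge0$, and use the test function that equals $af$ on the first copy and $bf$ on the second. For large $n$, Proposition~\ref{prop:comparison} yields
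\[
  \big|\E e^{-a\mu_n(f)-b\widetilde\mu_n(f)}-\E e^{-(a+b)\widetilde\mu_n(f)}\big|\le e^{8K}\,\E Q\big(g_\delta,(a+b)f\widetilde\mu_n\big).
\]
As before, the right hand side tends to zero when first $n\to\infty$ and then $\delta\to0$. By the continuity theorem for Laplace transforms, $(\mu_n(f),\widetilde\mu_n(f))$ converges in distribution to $(\widetilde\mu(f),\widetilde\mu(f))$. The difference of the two coordinates thus tends to zero in distribution, and hence in probability.
\end{proof}

\end{document}
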